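\documentclass[cleveref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\len}[1]{\lVert #1\rVert}
\newcommand{\exc}{\operatorname{exc}}

\title{A quasi-polynomial time exact algorithm for the homotopy height between two curves on the boundary of a weighted disk}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Homotopy height between curves on the boundary of a weighted disk}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Theory of computation~Computational Geometry}
\keywords{Homotopy height, homotopic Fr\'echet distance, plane graph}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a plane graph with $n$ edges of arbitrary positive weights, and let two curves on its boundary be given. We compute their homotopy height exactly in $n^{\bigO(\log n)}$ time, and likewise their homotopic Fr\'echet distance when the first and last leash are prescribed. Hence neither problem is NP-hard, not even weakly, unless the exponential time hypothesis fails. If the moving curve must be a directed path in a plane $st$-graph, we compute an optimal sweep in polynomial time, for all rational weights.
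\end{abstract}

\section{Introduction}

The \emph{Fr\'echet distance}, whose algorithmic study goes back to Alt and Godau~\cite{AG}, is the length of the shortest leash with which two curves can be traversed together. When the curves lie on the boundary of a disk and the leash must stay inside it, the difficulty of the problem depends on the metric of the disk. For a simple polygon, van der Horst, van Kreveld, Ophelders and Speckmann gave near-linear time algorithms that are exact for the $L_1$-geodesic distance~\cite{L1} and approximate for the Euclidean one~\cite{L2}.

On a terrain, however, shortest paths jump over mountains, whereas a leash has to be pulled across them. Asking for a continuous motion gives the \emph{homotopic Fr\'echet distance}~\cite{woods}. The version with fixed endpoints is the \emph{homotopy height}, introduced in 2009 by Chambers and Letscher~\cite{CLe} and by Brightwell and Winkler~\cite{BW}. Har-Peled, Nayyeri, Salavatipour and Sidiropoulos~\cite{HNSS} approximate both measures on a disk within a factor $\bigO(\log n)$. Chambers, de Mesmay and Ophelders~\cite{CMO} placed both problems in NP. To our knowledge, the resulting exponential-time algorithm is the best published exact one. Polynomial-time algorithms have been given for unit-weight point obstacles in a polygon~\cite{spiked} and for duals of unweighted trees~\cite{OP}.

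Homotopy height is a relative of cutwidth, which is NP-hard already for weighted trees~\cite{MS}. One might therefore expect large weights to make the problem hard. In this paper we show that they cannot make it NP-hard, under standard assumptions: we give an exact algorithm whose running time is quasi-polynomial and does not depend on the weights.

\subparagraph*{Preliminaries.}
Let $G$ be a connected plane multigraph with $n$ edges of positive weight, whose outer boundary walk is split into two walks $\gamma_0$ and $\gamma_1$ from $s$ to $t$. We write $\len{w}$ for the length of a walk $w$, and $w[u,v]$ for a subwalk. A \emph{spike} is a subwalk $ee^{-1}$, and a walk without spikes is \emph{reduced}. A \emph{flip} replaces a part of the boundary walk of an inner face by the complementary part. A \emph{homotopy} is a sequence of flips and of insertions and removals of spikes. Its \emph{height} is the length of its longest walk.

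We draw walks in the dual picture, as in~\cite{CMO}. Let $\Sigma$ be a disk around $G$. Put a \emph{puncture} in each inner face and draw the dual edges, letting those of the outer face end on $\partial\Sigma$. They cut $\Sigma$ into \emph{cells}, one per vertex. A generic curve describes the walk whose edges it crosses. A flip happens when a moving curve passes through a puncture. We call the curve at that moment a \emph{saddle} $\sigma$, and write $\sigma_L$ and $\sigma_R$ for its parts before and after the puncture. The dual edges cut any disk $U\subseteq\Sigma$ into cells too, and walks and shortest paths \emph{in $U$} refer to these. An \emph{arc} of $U$ is a simple curve in $U$ that meets $\partial U$ in its endpoints only.

We perturb symbolically with an infinitesimal $\varepsilon$. The $i$th edge gains weight $\varepsilon^i$. The \emph{cost} $\len{\sigma}$ of a flip of the $j$th face is $\varepsilon^{n+j}$ plus the length of the longer of its two walks. Thus flips of different faces have different costs. Two walks that together bound a non-empty set of faces have different lengths, so shortest paths in any disk are unique.

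The \emph{level} of a homotopy is the largest cost of its flips, or $0$ if there are none. Between two flips we can remove all spikes before inserting any. Up to infinitesimals, the least height of a homotopy from $\gamma_0$ to $\gamma_1$ is therefore the maximum of $\len{\gamma_0}$, $\len{\gamma_1}$ and the least level. Only finitely many levels lie below any bound.

\subparagraph*{Problem statement and results.}
We consider three problems.
\begin{enumerate}[(i)]
\item \emph{Homotopy height:} find a homotopy of least height from $\gamma_0$ to $\gamma_1$.
\item \emph{Homotopic Fr\'echet distance:} the boundary of $G$ consists of two curves $R$ and $B$, a first leash joining their starts and a last leash joining their ends. In an additional move, one end of the leash advances along the next edge of its curve, and the leash gains or loses that edge. Minimize the length of the longest leash.
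\item \emph{Directed homotopy height:} $G$ is a \emph{plane $st$-graph}, that is, it is directed and acyclic, and its only source $s$ and only sink $t$ lie on the outer face. Flip one boundary path to the other through directed $s$--$t$ paths, minimizing the longest.
\end{enumerate}
We solve (i) and (ii) for real weights in $n^{\bigO(\log n)}$ time, using only additions and comparisons on the weights (\cref{thm:main}). We solve (iii) in polynomial time for weights given in binary (\cref{thm:directed}). Problem (iii) includes sweeping a pseudoline arrangement with a short rope~\cite{BCKR}. It also includes minimizing the maximum cumulative cost of a schedule under two-dimensional precedence constraints, a class that contains the series-parallel constraints of Abdel-Wahab and Kameda~\cite{AK}. We do not obtain polynomial time for (i) and (ii), and we do not treat closed curves or a freely chosen first leash.

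\subparagraph*{Algorithmic outline.}
We view a homotopy that shortens a subcurve as a rewriting rule, called a \emph{lens}. Its \emph{excess} is the extra length that it needs on the way. As in Knuth--Bendix completion~\cite{KB}, we derive new rules from overlapping pairs of old ones, in order of increasing excess.

In \cref{sec:lenses} we show that a curve which enters and leaves a lens on the same side can itself be shortened, with no larger excess. In \cref{sec:bridges} we study the lenses that are really needed. The two facts restrict how later rules may touch earlier ones, and in \cref{sec:algorithm} this bounds the number of rules by $n^{\bigO(\log n)}$. In \cref{sec:directed} we find a restriction on both sides of a directed path, which brings the bound down to a polynomial.

\section{Lenses}
\label{sec:lenses}

In this section, we recall two operations on homotopies and then introduce lenses.

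\subsection{Collapsing and uncrossing}

The first operation is the retraction used in~\cite{CMO}. Let $\Delta$ be a disk bounded by curves $a$ and $b$, where $b$ is shortest in $\Delta$. Consider a homotopy whose curves do not cross $a$ and do not end in $\Delta\setminus b$. A maximal subcurve in $\Delta$ is a \emph{piece}, and has both ends on $b$. It is \emph{trivial} if it has the same walk as the part of $b$ between its ends. Otherwise it is strictly longer than that part. A simple trivial piece cuts off a strip without punctures.

To \emph{collapse} $\Delta$ onto $b$, we compose the homotopy with a retraction of $\Delta$ onto $b$, and remove the resulting spikes before each flip. This replaces each piece by the corresponding part of $b$. Flips inside $\Delta$ disappear. Every other flip becomes strictly cheaper, unless all pieces of its saddle are trivial, in which case its cost stays the same.

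The second operation is due to Chambers and Liokumovich~\cite{CLi}. We repeat their argument, because our costs are not quite lengths.

\begin{lemma}
\label{lem:isotopy}
Two arcs of $U$ that are joined by a homotopy in $U$ of level at most $x$ are also joined by one of level at most $x$ that consists of arcs.
\end{lemma}
\begin{proof}
Make the homotopy generic, with the interiors of its curves off $\partial U$. Its self-crossings change by finitely many Reidemeister moves. A \emph{resolution} of a curve is a smoothing of all its crossings that yields a single arc. Between two moves, each resolution follows the homotopy with flips of the same costs, since costs do not depend on direction.

Consider a move and a non-crossing matching of the ends of the strands involved. Count the local smoothings without closed component that induce this matching, before and after the move. The two counts are $\{1,1\}$ for the first move, $\{1,1\}$ or $\{0,2\}$ for the second, and $\{1,1\}$ or $\{1,3\}$ for the third. Their sum is even. So the resolutions just before and just after the move can be split into pairs, each related by a local isotopy. Follow resolutions and pairs from the first arc, forwards or backwards in time. This process can end only at the last arc.
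\end{proof}

\subsection{Lenses and the walks inside them}

A \emph{patch} is a disk obtained by gluing distinct inner faces along some of the edges that they share in $G$. We draw it in $\Sigma$ as a neighborhood of its punctures, of the duals of its glued edges, and of the cells of its interior vertices. An interior edge or vertex has no second copy in the patch, and the oriented boundary uses each directed edge at most once. A \emph{corner} is a boundary vertex together with the angle that the patch occupies there.

Let $D$ be a disk whose boundary is split into two curves from $p$ to $q$, the \emph{base} $\alpha$ and the \emph{cap} $\beta$. A \emph{sweep} of $D$ is a generic homotopy $(\tau_\theta)_{\theta\in[0,1]}$ from $\alpha$ to $\beta$ whose curves are simple and partition $D\setminus\{p,q\}$. Its \emph{events} are its flips and its tangencies with dual edges. Let $D^-$ be the region swept before the last event. A \emph{patch lens} is a patch with a sweep such that
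\begin{description}
\item[(L1)] $\beta$ is a shortest path in $D$, and
\item[(L2)] $\alpha$ is a shortest path in $D^-$.
\end{description}
Its \emph{top saddle} $\sigma$ is that of its most expensive flip, and its \emph{excess} is $h(D)=\len{\sigma}-\len{\alpha}>0$. A single face, split into two sides, is a patch lens with the longer side as base. We also regard the removal of a spike as a lens, with excess $0$. In every lens, $\len{\beta}<\len{\alpha}$.

A lens $D$ is \emph{on} an arc $w$ if its base is a part of $w$. It \emph{fits} $w$ if it meets $w$ nowhere else. Replacing the base by the cap then gives an arc $w_D$. To \emph{trim} a lens is to cut off strips along trivial pieces, which changes only its drawing.

If a base is reduced or a spike, and it is a subwalk of $w$, then its lens can be drawn on $w$. For a spike this is clear. In a reduced base, two crossings of the same dual edge have opposite directions. Following the two strands towards each other until they part determines their order on that edge. So the base has only one simple drawing, up to a homeomorphism that preserves the dual graph.

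In a patch lens, let $\alpha[p,\ell]$ be the longest common prefix of $\alpha$ and $\sigma_L$, and let $\alpha[r,q]$ be the longest common suffix of $\alpha$ and $\sigma_R$, as walks in $D$. The lens is \emph{anchored} if $\ell$ does not come after $r$. The corner at $\ell$ is then its \emph{anchor}.

\begin{lemma}
\label{lem:chord}
Let $c$ be a walk in a lens $D$ that either has both ends on the cap, or has both ends on the base and no vertex on the cap. Then $c$ is homotopic in $D$, at level at most $\len{c}+h(D)$, to the part of that side between its ends. For a patch lens the bound is strict if $c$ has no vertex on the base, and also if $D$ is anchored and $c$ avoids the anchor.
\end{lemma}
\begin{proof}
A spike lens has no punctures, so let $D$ be a patch. In the first case we cut $c$ at its cap vertices and treat the parts one at a time; by (L1), none gets longer. So assume that $c$ has no cap edge and no cap vertex apart from its ends. The region $D\setminus D^-$ is a strip along the cap. We can thus draw $c$ inside $D^-$, except for an initial and a final segment. In the second case we draw all of $c$ inside $D^-$.

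Let $\theta(z)$ be the time at which the point $z$ is swept. On $c$, this function is $1$ at both ends in the first case, and $0$ in the second. Let $z^*$ be its minimum, respectively maximum. The mountain climbing theorem~\cite{Wh} says that piecewise-linear maps $f,g\colon[0,1]\to[0,1]$ fixing $0$ and $1$ satisfy $f\circ\varphi=g\circ\psi$ for some maps $\varphi,\psi$ of the same kind. So two points $u$ and $v$ can move from $z^*$ to the two ends of $c$ while keeping $\theta(u)=\theta(v)$. Replacing $c[u,v]$ by the part of $\tau_{\theta(u)}$ between $u$ and $v$ gives the homotopy.

A flip occurs only when $\tau_{\theta(u)}$ is a saddle $\sigma'$ with its puncture between $u$ and $v$. Let $\rho$ be the curve obtained from $\sigma'$ by replacing the part between $u$ and $v$ with that of $c$. The flip costs
\[
\len{c}+\len{\sigma'}-\len{\rho}.
\]
The curve $\rho$ lies in the closure of $D^-$ and avoids the last event, so $\len{\rho}\ge\len{\alpha}$ by (L2). This proves the bound. Equality requires that $\sigma'=\sigma$ and that $\rho$ has the walk $\alpha$. Then $c$ contains a part of $\alpha$ that starts no later than $\ell$ and ends no earlier than $r$.
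\end{proof}

We next define the \emph{gluing} of a patch lens $E$ and a lens $E'$ with $h(E')<h(E)$. Suppose that their bases are subwalks that cover a walk $o$ and share an edge of it, that the lenses lie on opposite sides of $o$, and that they have no common face. Their union $\Delta$ along the common part is a patch. (If $E'$ is a spike, we either move an end of $E$ along a boundary edge, or glue two consecutive boundary edges.) The sides of $\Delta$ are $o_E$ and $o_{E'}$, and we take the longer one as its base. We sweep $\Delta$ by sweeping one lens backwards and then the other forwards. The top saddle is that of $E$, extended along $o$. Since both sides are shorter than $o$, the excess exceeds $h(E)$.

In a path between the ends of $o$ inside $E\cup E'^-\cup o$, each excursion into $E'^-$ can be replaced by a part of $o$, by (L2). Together with (L1) for $E$, this gives:
\begin{equation}
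\label{eq:glue}
\text{$o_E$ is shortest in $E\cup E'^-\cup o$, and likewise $o_{E'}$ is shortest in $E^-\cup E'\cup o$.}
\end{equation}
One of these two regions is $\Delta^-$, so $\Delta$ satisfies (L2). The gluing \emph{succeeds} if $\Delta$ satisfies (L1) as well.

\section{Bridges}
\label{sec:bridges}

In this section, we consider the arcs between two fixed points on the boundary of a disk $U$. For a level $x$, a \emph{class} consists of arcs joined by homotopies in $U$ of level less than $x$. A \emph{bridge} at level $x$ is a pair $(w,E)$, where $E\subseteq U$ is a patch lens that fits the arc $w$, we have $\len{w}+h(E)=x$, and $w$ and $w_E$ lie in different classes. The \emph{context} consists of the two parts of $w$ outside the base $\alpha$ of $E$. The \emph{far side} is the closed side of $w$ in $U$ that does not contain $E$.

\begin{lemma}
\label{lem:bridge}
Let $(w,E)$ be a bridge.
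\begin{enumerate}[(a)]
\item No part $c$ of the context is homotopic in $U$ to a shorter curve at level less than $\len{c}+h(E)$. Moreover, $E$ is anchored.
\item Let $E'\subseteq U$ be a lens with $h(E')<h(E)$ whose base lies in the far side. Then $E'$ can be trimmed to lie in the far side and to meet $w$ only in its base.
\item If this lens $E'$ is on $w$, then gluing $E$ and $E'$ succeeds. The result is a bridge between the same two classes, on an arc shorter than $w$.
\item If a lens $D\subseteq U$ with $h(D)=h(E)$ fits $w$, then $w_D$ and $w_E$ lie in the same class.
\end{enumerate}
\end{lemma}
\begin{proof}
We extend the sweep of $E$ and its top saddle $\sigma$ by the context. All other flips of this sweep cost less than $x$.

\proofsubparagraph{Part (a).}
Otherwise we could shorten $c$, sweep $E$ and restore $c$, all below level $x$. Similarly, $\sigma_L$ and $\sigma_R$ are reduced, since otherwise the top flip could be made cheaper.

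If $r$ comes before $\ell$, then the common prefix of $\sigma_L$ and the common suffix of $\sigma_R$ both cross the dual of the base edge after $r$. Say that $\sigma_L$ crosses it closer to $\alpha$; the other case is symmetric. The suffixes of $\sigma_R$ and $\alpha$ have the same walk. With a segment of the dual edge they bound a disk without punctures, which $\sigma_L$ enters. To reach its puncture, $\sigma_L$ must leave through the same segment. So it is not reduced, a contradiction.

\proofsubparagraph{Part (b).}
Push the curves of the sweep, including $w$, slightly away from the far side, so that they avoid the base of $E'$. Collapse $E'$ onto its cap $\beta'$. By \cref{lem:chord}, applied to one piece at a time, $w$ and $w_E$ are joined to their images at level at most $\len{w}+h(E')<x$. So the top flip must keep its cost. Hence all pieces of $\sigma$ in $E'$ are trivial, and we trim $E'$ to be disjoint from $\sigma$, and thereby from the context.

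Let $Z$ be the disk between $\alpha$ and $\sigma$, and let $W$ be a component of $Z\cap E'$. Its boundary alternates between parts of $\alpha$ and parts of $\beta'$. Let $c\subseteq\alpha$ be the part that separates $W$ from the base of $E'$ within $E'$. Let $d\subseteq\beta'$ be the part that separates $W$ from $\sigma$ within $Z$. The part $\alpha_d$ of $\alpha$ between the ends of $d$ contains $c$, and the part $\beta'_c$ of $\beta'$ between the ends of $c$ contains $d$. By (L2) for $E$,
\[
\len{c}\le\len{\alpha_d}\le\len{d}\le\len{\beta'_c}.
\]
So $c$ is trivial, and trimming along it removes $W$. We repeat this until $E'$ avoids $Z$.

\proofsubparagraph{Part (c).}
The bases share an edge by (a), and the lenses lie on opposite sides by (b). Their union $\Delta$ joins $w_E$ to $w_{E'}$ at level $x$. The arc $w_{E'}$ lies in the class of $w$, and both arcs are shorter than $w$. It remains to prove (L1).

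Let $m$ be the shortest path between the ends of $\Delta$. Collapse the sweep of $\Delta$ onto $m$ from one side, and separately from the other. The two results concatenate to a homotopy through $m$ in which each flip occurs once. Again the top flip must keep its cost, so the pieces of $\sigma$ on the side of $m$ away from its puncture are trivial. We can therefore redraw $m$ on one side of $\sigma$. It then lies in one of the regions of \eqref{eq:glue}, so it has the walk of a side of $\Delta$.

\proofsubparagraph{Part (d).}
By the perturbation, $D$ and $E$ have their top flips at the same face, and so they lie on the same side of $w$. Collapse $E$ in the sweep of $D$. The top flip disappears, so $w_E$ is joined to the image of $w_D$ below level $x$. By \cref{lem:chord}, that image is joined to $w_D$ at level at most $\len{w_D}+h(E)<x$.
\end{proof}

\begin{lemma}
\label{lem:exists}
Let $a$ be a reduced arc of $U$ that is homotopic in $U$ to a shorter arc, and let $x$ be the least level of such a homotopy. Then there is a bridge $(a,E)$ at level $x$.
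\end{lemma}
\begin{proof}
We prove the following by induction on $x$. Among arcs joined at level at most $x$ there is a unique shortest walk, and every arc $w$ with another walk is fitted by a spike or by a lens $E$ with $\len{w}+h(E)\le x$. For $x=0$, the shortest walk is the reduced one, and an innermost spike fits any other arc.

Let $x>0$. By \cref{lem:isotopy}, classes are merged at level $x$ by single flips between arcs. Each such flip is a bridge with one face. For two classes joined by a bridge, take a bridge $(w,E)$ between them with $w$ shortest. By induction and \cref{lem:bridge}(c), $w$ is shortest in its class. Draw an arrow from this class to the other one.

The minimum length decreases along arrows. Arcs of $U$ with the same reduced walk are isotopic through such arcs, so by \cref{lem:bridge}(d) at most one arrow leaves each class. Every connected set of classes is therefore a tree with a single sink, which proves the claim. The arc $a$ of the lemma is shortest in its class, and its class is not a sink.
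\end{proof}

A lens on an arc of $U$ need not lie in $U$. We call $U$ \emph{$g$-closed} if every lens with its base in $U$ and excess less than $g$ can be trimmed to lie in $U$. The disk $\Sigma$ is $g$-closed for all $g$. By \cref{lem:bridge}(b), if $(w,E)$ is a bridge with $h(E)\le g$ in a $g$-closed disk, then its far side is $h(E)$-closed.

\section{Computing the homotopy height}
\label{sec:algorithm}

In this section, we compute a table of lenses. We bound its size in \cref{sub:size}, and show in \cref{sub:complete} that it contains the lenses of an optimal homotopy.

\subsection{The table of lenses}

A \emph{hop} in a patch is a non-empty walk along interior edges whose two ends are its only boundary vertices. An \emph{inner} vertex of a path is one other than its ends. A \emph{chord} of an anchored lens is a walk that avoids the anchor and is either
\begin{itemize}
\item a hop between inner vertices of the base, or
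\item a hop from the cap to the base, then a subpath of the base on inner vertices only (possibly a single vertex), and then a hop to the cap.
\end{itemize}
By (L1) and (L2), a chord is strictly longer than the part of the base or cap between its ends.

We represent a lens by its patch, base, cap and top saddle. Initially the table holds all spikes, which may be used on either side of a walk. A queue of \emph{candidates} holds all lenses with one face. While the queue is non-empty, we remove a candidate $E$ of least excess and apply the first applicable rule.
\begin{enumerate}
\item Discard $E$ if an earlier candidate had the same patch, base and cap, or if a lens in the table has the same base, lies on the same side of it, and has the same corners at its ends.
\item If the base of $E$ contains the base of a lens of smaller excess in the table, then try to glue $E$ to one such occurrence, and discard $E$.
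\item Discard $E$ if it is not anchored, or if its base contains a chord of a lens in the table.
\item Add $E$ to the table. Try to glue it to every lens of smaller excess in the table, along every overlap of their bases.
\end{enumerate}
Every successful gluing becomes a candidate. Since gluing increases the excess, candidates are processed in order of non-decreasing excess.

\subsection{The size of the table}
\label{sub:size}

A reduced walk $y$ \emph{kisses} a reduced walk $y'$ from the left if they share a subwalk with at least one edge, both continue on either end of it, and $y$ arrives from the left of $y'$ and leaves to its left. We take the term from McConville~\cite{Mc}. The next proof uses the halving idea of Gusfield's bound for parametric shortest paths~\cite{Gu}.

\begin{lemma}
\label{lem:halving}
Let $y_1,y_2,\dots$ be reduced walks with at most $2n$ edges each, such that $y_j$ does not kiss $y_i$ from the left whenever $i\le j$. Then only $n^{\bigO(\log n)}$ of them are distinct.
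\end{lemma}
\begin{proof}
First consider a set of reduced walks with $k\le 2n$ edges, none of which kisses another. In their trie, take the prefixes with a given number of edges and a given last directed edge. Order them from left to right by how they arrive at their common suffixes. If one prefix is left of another, then each of its continuations is weakly right of each continuation of the other. So together these prefixes create at most $2n$ additional branches. Summing over all choices, the set has at most $K=\bigO(n^3)$ walks.

Let $W_k$ be the set of subwalks of the $y_i$ that have $k$ edges. The \emph{life} of a subwalk is the interval from the first to the last index at which it occurs. If two lives intersect, then each subwalk has an occurrence no earlier than one of the other, so neither kisses the other. Thus at most $K$ members of $W_k$ are alive at any index.

A member of $W_k$ consists of two halves with intersecting lives. Charge it to the half that is born later, at whose birth the other half is alive. This gives
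\[
|W_k|\le K\,\bigl(|W_{\lceil k/2\rceil}|+|W_{\lfloor k/2\rfloor}|\bigr).
\]
Since $|W_1|\le 2n$, the lemma follows.
\end{proof}

\begin{lemma}
\label{lem:size}
The table has $n^{\bigO(\log n)}$ lenses and is computed in $n^{\bigO(\log n)}$ time.
\end{lemma}
\begin{proof}
Group the patch lenses in the table by their side, the first and last edges of their base, and the angle in $G$ occupied by their anchor. There are polynomially many groups. Let $D_1,D_2,\dots$ be one group in order of insertion, say to the left of their bases. Let $y_i$ be the part of the base of $D_i$ before its anchor. The parts after the anchor are treated in the same way.

Suppose that $y_j$ kisses $y_i$ from the left, with $i\le j$. Then $y_j$ leaves the common subwalk along an interior edge of $D_i$. This is impossible for $i=j$. For $i<j$, the last edge of $y_j$ is a boundary edge of $D_i$, so $y_j$ completes a hop in $D_i$. This hop does not end at the anchor, because an edge inside that corner is also interior to $D_j$ and so is not on its base. Symmetrically, $y_j$ arrives by a hop that avoids the anchor. If one of the two hops has both ends at inner base vertices, it is a chord. Otherwise the hops and the common subwalk form a chord. Both cases contradict rule~3.

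By \cref{lem:halving}, there are $n^{\bigO(\log n)}$ distinct bases. By rule~1, each belongs to polynomially many lenses in the table.

Consider a sequence of candidates, each obtained by gluing a lens of smaller excess to the previous one. The patch only gains faces and glued edges, so it changes $\bigO(n)$ times. By rule~1, the sequence has $\bigO(n^3)$ members. Hence top saddles have polynomially many edges, and each candidate that is initial or made by rule~4 is followed by $\bigO(n^3)$ applications of rule~2. Every test takes polynomial time per lens in the table: (L1) is a shortest path computation, and chords are found by following a base inside a patch.
\end{proof}

\subsection{Obtaining an optimal homotopy}
\label{sub:complete}

\begin{lemma}
\label{lem:complete}
Let $U$ be $g$-closed, and let $a$ be an arc of $U$ whose walk in $G$ is reduced. Let $x$ be the least level at which $a$ is homotopic in $U$ to a shorter arc, and suppose that $x-\len{a}<g$. Then the table has a lens of excess $x-\len{a}$ whose base is a subwalk of $a$.
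\end{lemma}
\begin{proof}
We use induction on $x$, for all disks at once. \Cref{lem:exists} gives a bridge from the class $C$ of $a$ to a class $C'$ that contains a shorter arc. Its top flip is a bridge between $C$ and $C'$ whose lens is an initial candidate.

Among all bridges $(w,E)$ between $C$ and $C'$ whose lens is ever a candidate, take one with $w$ shortest, and then with $E$ processed first. One of $w$ and $w_E$ lies in $C$, so $\len{w}\ge\len{a}$ and $h(E)<g$. Hence every lens on $w$ of excess at most $h(E)$ can be trimmed into $U$. Let $\alpha$ be the base of $E$. We show that rules~1--3 do not apply to $E$.

\proofsubparagraph{Rule 1.}
An earlier candidate with the same patch, base and cap has excess at most $h(E)$. It would join $C$ and $C'$ below level $x$, or contradict the choice of $E$.

Let $D$ be a lens in the table with the same base, side and end corners. Draw it on $w$ so that it coincides with $E$ in all corners along $\alpha$. It is not on the far side, so $h(D)=h(E)$ by \cref{lem:bridge}(b). A piece of the context in $D$ avoids these corners, since $E$ fits $w$. By the strict bound of \cref{lem:chord} and by \cref{lem:bridge}(a), the piece is trivial. So $D$ can be trimmed to fit $w$. By \cref{lem:bridge}(d), it contradicts the choice of $E$.

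\proofsubparagraph{Rule 2.}
By \cref{lem:bridge}(c), the gluing would give a candidate bridge on a shorter arc. In particular, $\alpha$ is reduced.

\proofsubparagraph{Rule 3.}
The lens $E$ is anchored by \cref{lem:bridge}(a). Suppose that $\alpha$ contains a chord $c$ of a lens $D$ in the table, so that $h(D)\le h(E)$. We can draw $c$ as an arc of $D$: keep its drawing as a part of $\alpha$ in the interior cells of $D$, and complete it inside the corners. By \cref{lem:chord}, it is homotopic to a shorter arc of $D$ at level less than $\len{c}+h(E)$. Applying \cref{lem:exists} in the disk $D$ gives a lens of excess less than $h(E)$ whose base is a subwalk of $\alpha$.

Draw this lens on $w$, and trim it into the far side $U'$ by \cref{lem:bridge}(b). Then $\alpha$, pushed slightly into $U'$, is homotopic in $U'$ to a shorter arc at level less than $\len{\alpha}+h(E)\le x$. Since $U'$ is $h(E)$-closed, induction gives a lens of smaller excess in the table whose base is a subwalk of $\alpha$. But then rule~2 applies, a contradiction.

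\medskip
So $E$ enters the table. Suppose that $w$ is not shortest in its class. Then it contains a spike or, by induction, the base of another lens of smaller excess in the table. Rule~4 glues that lens to $E$, and \cref{lem:bridge}(c) contradicts the choice of $w$. Hence $w$ is shortest in its class. It is longer than $w_E$, so its class is the one with the larger minimum, which is $C$. Thus $w$ has the walk of $a$.
\end{proof}

We now cut lenses off the graph, one at a time. First delete the leaves at which $\gamma_0$ or $\gamma_1$ has a spike. If no inner face remains, the two walks are equal and we stop. Otherwise, say that $\gamma_0$ is the longer one, and let $x^*$ be the least level of a homotopy between them. Compute the table, and take a lens $E$ of least excess whose base is a subwalk of $\gamma_0$. By \cref{lem:complete} with $U=\Sigma$, we have $\len{\gamma_0}+h(E)\le x^*$.

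Sweep $E$ and delete it from $G$, keeping its cap. The new boundary walk is homotopic to $\gamma_1$ in the old graph at level at most $x^*$. Collapsing $E$ shows that the same holds in the new graph. So after at most $n$ rounds we have an optimal homotopy. It flips every face once, in the direction from $\gamma_0$ to $\gamma_1$, and its moves can be read off from the gluings.

For the homotopic Fr\'echet distance we use heavy edges, following~\cite{CMO}. Join a new vertex $s$ to all vertices along $R$ and a new vertex $t$ to all vertices along $B$, by edges of one symbolically infinite weight. Every walk of an optimal homotopy then consists of two such edges and a leash. Flipping a new triangle moves an end of the leash along one edge. In our homotopy each triangle is flipped once, forwards, so the ends never move back. This proves our main result:

\begin{theorem}
\label{thm:main}
Let $G$ be a connected plane graph with $n$ edges of arbitrary positive weights. The homotopy height between two walks that form its boundary can be computed exactly in $n^{\bigO(\log n)}$ time, together with an optimal homotopy. The same holds for the homotopic Fr\'echet distance with prescribed first and last leashes. Neither problem is NP-hard, even with weights in binary, unless all of NP can be solved in quasi-polynomial time.
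\end{theorem}

\section{Directed paths}
\label{sec:directed}

In this section, $G$ is a plane $st$-graph with rational weights of any sign, and all paths are directed. Scale the weights to integers, multiply them by $2^{n+1}$, and add $2^i$ to the $i$th. Distinct paths then have distinct lengths, and an optimal sweep for the new weights is optimal for the old ones. Let $N$ bound the number of bits of a length. We use no other perturbation.

Draw $G$ from left to right. The paths between two vertices form a lattice, with upper envelope $\vee$ and lower envelope $\wedge$. We write $[u,v]$ for the paths between $u$ and $v$. Give each face the length of its upper side minus that of its lower side as weight. Up to a constant, the length of a path is the weight of the faces below it. Hence
\begin{equation}
\label{eq:modular}
\len{u\vee v}+\len{u\wedge v}=\len{u}+\len{v}.
\end{equation}
To \emph{split} a flip sequence $(\rho_i)$ at a path $c$ is to form the sequences $(\rho_i\vee c)$ and $(\rho_i\wedge c)$. Their changes in length add up to that of $(\rho_i)$.

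Let $\exc(a)\in[0,\infty]$ be the least $h$ such that $a$ can be flipped to a shorter path through paths of length at most $\len{a}+h$. If this is possible through paths weakly above $a$, then $a$ \emph{rises within $h$}. Symmetrically, it may \emph{sink within $h$}. A path is \emph{minimal} if its excess is finite and smaller than that of each proper subpath.

An \emph{upward lens} is now an increasing flip sequence $\alpha=\tau_0,\dots,\tau_k=\beta$ between internally disjoint paths, where $\beta$ is shortest in $[\alpha,\beta]$ and $\alpha$ is shortest in $[\alpha,\tau_{k-1}]$. Its excess is $\max_i\len{\tau_i}-\len{\alpha}$. In a kiss we now allow the common subpath to be a single vertex. All statements below have mirror images.

\begin{lemma}
\label{lem:dir}
\begin{enumerate}[(a)]
\item If $\exc(a)\le h$, then $a$ rises or sinks within $h$.
\item Let $a=\rho_0,\dots,\rho_k$ be paths weakly above $a$, of length at most $\len{a}+h$, with $\rho_k$ shorter than $a$. Suppose that each has at most one face below it that is not below its predecessor. Then a subpath of $a$ is the base of an upward lens of excess at most $h$.
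\item Consider an upward lens of excess $h$. A path in it that joins two cap vertices and leaves the cap rises within $h$. A path in it that joins two base vertices, leaves the base and uses no cap edge sinks within $h$. A path of excess greater than $h$ with both ends on the base does not kiss the base from above.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Split the sequence at $a$. Until one of the two changes becomes negative, both lie in $[0,h]$.

(b) We use the uncrossing of Bienstock and Seymour~\cite{BS}. Among all such sequences with this $k$, take one of least total length. Suppose that $\rho_{i-1}$ is not weakly below $\rho_i$, so $i>1$. By \eqref{eq:modular}, either their join is shorter than $\rho_i$, or their meet is shorter than $\rho_{i-1}$. Either replacement keeps the hypothesis, a contradiction. So the sequence is increasing.

Among the increasing sequences, take one with the fewest flips. Meeting a prefix $\rho_0,\dots,\rho_i$ with the shortest path in $[a,\rho_i]$ lengthens no path. Hence $a$ is shortest in $[a,\rho_{k-1}]$, and $\rho_k$ is shortest in $[a,\rho_k]$. It follows that they differ in a single region, which is the lens.

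(c) Extend the path along its side of the lens to a path $c$. For $i<k$, we have $\len{\tau_i\wedge c}\ge\len{\alpha}$. So in the first case the paths $\tau_i\vee c$ lead from $c$ to $\beta$ within length $\len{c}+h$. In the second case $c\in[\alpha,\tau_{k-1}]$, so $\len{\tau_i\vee c}\ge\len{\alpha}$, and the paths $\tau_i\wedge c$ lead from $c$ back to $\alpha$ within that length.

A kiss lies between two excursions above the base. An excursion without an inner cap vertex sinks within $h$. If both have one, then the part between the two nearest such vertices rises within $h$.
\end{proof}

\subsection{The number of minimal paths}

A \emph{$[\lambda,\mu]$-fence} is a path with excess in $[\lambda,\mu]$ that is not kissed, from either side, by any path with the same ends and excess greater than $\mu$. A \emph{$[\lambda,\mu]$-trap} is a region between internally disjoint paths $u$ below and $v$ above, such that
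\begin{itemize}
\item the shorter side, and all proper subpaths of both sides, are shortest in the region,
\item both sides have excess at least $\lambda$, and
\item an increasing flip sequence joins the sides within length $\min\{\len{u},\len{v}\}+\mu$.
\end{itemize}

\begin{lemma}
\label{lem:few}
A family of fences with pairwise disjoint intervals has $\bigO(n^3)$ members. Such a family of traps has $\bigO(n^6)$ members.
\end{lemma}
\begin{proof}
The fences between two given vertices are distinct and do not kiss. As in \cref{lem:halving}, their prefixes that end at a given vertex create fewer additional branches than its out-degree. So there are at most $n$ of them.

Call a path in a trap a \emph{detour} of a side if it leaves that side and joins two of its vertices, at least one of them inner. By the computation in \cref{lem:dir}(c), detours of $u$ sink within $\mu$, and detours of $v$ rise within $\mu$. As there, a path of larger excess with both ends on one side cannot kiss that side from the inside.

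Group the traps by the first edges of their sides and their last vertex. There are $\bigO(n^3)$ groups. It suffices to show that a $[\lambda,\mu]$-trap $(u,v)$ and a $[\lambda',\mu']$-trap $(u',v')$ in one group, with $\mu<\lambda'$, yield a $[\lambda,\mu']$-fence. Let $p$ be their first vertex.

The longer of $u$ and $v$ has excess at most $\mu$, so the traps differ, say $u\ne u'$. Where these paths first part, $u'$ does not go above $u$. Otherwise its excursion would be a detour of $u$, or its prefix up to an inner vertex of $v$ would be a detour of $v$. Likewise, $v'$ does not go below $v$ where they first part.

So $u$ goes above $u'$. Its excursion is a detour of $u'$, unless it reaches an inner vertex $z$ of $v'$. In the latter case $v$, which misses $z$, leaves $v'$ downwards before $z$. It is then confined between $u[p,z]$ and $v'[p,z]$, so it makes a detour of $v'$.

Thus a subpath of $u$ sinks, or a subpath of $v$ rises, within $\mu'$. By \cref{lem:dir}(b), a subpath $y$ of that side is the base of a lens of excess at most $\mu'$ that points away from the first trap. This lens excludes kisses on one side of $y$, and the first trap excludes them on the other.
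\end{proof}

\begin{lemma}
\label{lem:pair}
Let $\alpha$ and $\alpha'$ be distinct minimal paths with the same first and last edges, which rise within their excesses $h\le h'$. Then $\delta=h'-h$ is positive, and there is a fence or a trap for the interval $[h-\delta,h'+\delta]$.
\end{lemma}
\begin{proof}
Both paths are bases of upward lenses, from $p$ to $q$, say. Where they first part, the upper one enters the lens of the other. By \cref{lem:dir}(c), either this excursion or the prefix up to the cap has excess at most that of the lens. Both are proper subpaths, so the upper path has strictly smaller excess. The same holds where the paths last part. Hence $\delta>0$, and $\alpha$ is the upper path at both places.

Let $\tau_0,\dots,\tau_k$ be the lens of $\alpha'$, with cap $\beta'$. If one of the two excursions misses $\beta'$, then it sinks within $h'$. It then contains the base of a downward lens, which is a fence by \cref{lem:dir}(c), applied to that lens and to the lens of $\alpha$.

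Otherwise, let $z_1$ and $z_2$ be the first and last inner vertices of $\alpha$ on $\beta'$. Call a face of the lens \emph{left} if it lies between $\alpha[p,z_1]$ and $\beta'$, \emph{right} if it lies between $\alpha[z_2,q]$ and $\beta'$, and \emph{middle} otherwise. For a path $\rho$ in the lens, let $L(\rho)$, $M(\rho)$ and $R(\rho)$ be the weights of these faces below $\rho$. Then
\[
\len{\rho}-\len{\alpha'}=L(\rho)+M(\rho)+R(\rho),\qquad M(\rho)\ge0\ \text{ for }\rho\in[\alpha',\tau_{k-1}].
\]
The left faces below $\rho$ define a path from $p$ to $z_1$ of length $\len{\alpha[p,z_1]}+L(\rho)$. We have $L(\beta')<0$, so there is a first index $i_L$ with $L(\tau_{i_L})<0$. Since $\exc(\alpha[p,z_1])>h$, there is a last index $i<i_L$ with $L(\tau_i)>h$. Define $i_R$ and $j<i_R$ in the same way for $R$. By symmetry, assume $i\le j$.

For $m\le j$, let $\rho_m$ be $\tau_m$ with the right faces removed from below it. Its length exceeds that of $\rho_0=\alpha'$ by at most $h'$, and for $m=j$ by less than $\delta$. All these paths have the last edge of $\alpha'$. We delete that edge from them and write $a=\rho_0$, so $\exc(a)>h'$. Put $\lambda=h-\delta$.

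\proofsubparagraph{Sinking.}
Starting from $\rho_j$, let the path repeatedly sink within less than $\lambda$ without going below $a$, until it gets stuck at a path $c$. Suppose that $c=a$. The reverse sequence leads from $a$ to $\rho_j$ within length $\len{a}+h$, so $L\le h$ along it. Continue with $\tau_{j+1},\dots,\tau_{i_L}$ if $j<i_L$, and otherwise jump to $\tau_{i_L}$. The left faces of this sequence satisfy \cref{lem:dir}(b) for $\alpha[p,z_1]$ and $h$, contradicting the minimality of $\alpha$.

So $c\ne a$. Moreover, $c$ cannot sink within less than $\lambda$ at all. Splitting such a sequence at $a$ would let either $c$ sink above $a$, or $a$ sink, within that bound.

\proofsubparagraph{Rising.}
Now apply upward lenses of excess less than $\lambda$ for as long as possible, ending at a path $v$. No step creates a way to sink within less than $\lambda$. Indeed, split such a sequence at the previous path. The upper part stays in the lens, whose cap is shortest, so the lower part makes the previous path sink. Hence $\exc(v)\ge\lambda$.

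The path $a$ is shortest in $[a,v]$. Otherwise, the sequence $\rho_0,\dots,\rho_j,c,\dots,v$ followed by a shorter path in $[a,v]$ would give $\exc(a)\le h'$ by \cref{lem:dir}(b). By \eqref{eq:modular}, the paths $\rho_m\wedge c$ followed by the lenses form an increasing sequence from $a$ to $v$ within length $\len{a}+h'+\delta$.

\proofsubparagraph{The trap.}
Let $v_0$ be an inclusion-minimal subpath of $v$ that is not shortest in the region between $a$ and $v$. Let $u_0$ be the shortest path there between its ends, and let $u$ be $v$ with $v_0$ replaced by $u_0$. The paths $u_0$ and $v_0$ are internally disjoint and satisfy the first condition of a trap. Joining the increasing sequence with $u$ gives the third, for $\mu=h'+\delta$.

For the second, split a sequence in which $u_0$ rises at $v$, or one in which it sinks at $a$. The part that stays in $[a,v]$ is never shorter than $u$. So $v$ rises, or $a$ sinks, within the same bound. Hence $\exc(u_0)\ge\lambda$.
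\end{proof}

\begin{corollary}
\label{cor:count}
There are $\bigO(n^8N)$ minimal paths.
\end{corollary}
\begin{proof}
Fix a direction and the first and last edges, and sort the corresponding minimal paths by excess. The gaps $\delta$ between consecutive excesses are positive integers with $\bigO(N)$ bits. Among the gaps with a given number of bits, take every fifth. Their intervals $[h-\delta,h'+\delta]$ are disjoint, so \cref{lem:few,lem:pair} bound their number by $\bigO(n^6)$.
\end{proof}

\subsection{Obtaining an optimal sweep}

\begin{lemma}
\label{lem:enumerate}
In polynomial time we can compute all minimal paths. For each, we also obtain a monotone flip sequence that realizes its excess and ends at the shortest path in the swept region.
\end{lemma}
\begin{proof}
A \emph{link} is a monotone flip sequence with a bound $H$ on its lengths. Its \emph{base} is the longer end, and its \emph{key} is $H$ minus the length of the base. We start with all links of one flip, and of two flips whose faces share an edge, restricted to the subpaths involved and with $H$ their largest length. We process links by increasing key, preferring bases with fewer edges.

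If the base contains the base of a stored link, we pick one. If it points away from the current link, we extend the current link by it and return the result to the queue. Otherwise we discard the current link. If the base contains no stored base, we store the link. In doing so we meet or join its sequence with the shortest path in its region, which lengthens no path and makes that path the other end. We then combine it with each stored link of opposite direction whose base overlaps its own in an edge.

New links have strictly larger keys, and each link is extended at most $n$ times. So by \cref{cor:count} it suffices to show that the stored bases are the minimal paths, with their excesses as keys. We use induction on the key $h$. A base with key $h$ contains a minimal path of excess at most $h$. By the processing order, we need only show that each minimal path $a$ of excess $h$ is the base of a link with key $h$. For $h=0$ this link is one flip.

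For $h>0$, let $\sigma$ be the longest path in the lens of $a$. It is the only path with these ends of length $H=\len{a}+h$. Form classes of the paths shorter than $H$, connected by flips. The two neighbors of $\sigma$ in the lens lie in different classes. One has minimum $a$, and the other has a shorter minimum. All shorter neighbors of $\sigma$ on one side lie in one class, via their pairwise joins or meets.

Call a link, extended by a common prefix and suffix, a \emph{bridge} if it has bound $H$, joins these two classes, and each end is shortest in the region between itself and $\sigma$. The two flips at $\sigma$ do not commute, so they form an initial link that is a bridge. Among the bridges ever created or stored, take one whose longer end $w$ is shortest. Say that $w$ lies below the other end $v$. If $w=a$, we are done by the minimality of $a$. Otherwise the key is less than $h$, and $w$ is not shortest in its class.

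We claim that no upward lens takes $w$ to a path $w'$ below length $H$. Such a $w'$ is not below $\sigma$, as $w$ is shortest in $[w,\sigma]$. Joining the bridge with $w'$ lengthens no path and shortens $\sigma$, so $w'$ is in the class of $v\vee w'$. Joining the lens with $v$ leads from $v$ to $v\vee w'$ below length $H$, because $\len{\tau\wedge v}\ge\len{w}>\len{v}$ for each path $\tau\ne w'$ of the lens. So $w$ and $v$ are in one class, a contradiction. By \cref{lem:dir}(b), it follows that every stored upward link on $w$ with bound at most $H$ passes through $\sigma$, and is a bridge.

Extending a bridge at $w$ by a stored downward link with bound at most $H$ gives a bridge with a shorter longer end; the condition on its new end follows from \eqref{eq:modular}. Hence, when our bridge was processed, it was either stored or discarded for a stored upward link. In both cases some bridge at $w$ is stored.

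Since $w$ is not shortest in its class, induction gives a stored link on $w$ with smaller key, which must point downwards. Its base shares an edge with that of the stored bridge, as otherwise it would shorten every path of the bridge. So the algorithm combines the two, contradicting the choice of $w$.
\end{proof}

We finish as in \cref{sub:complete}. Take the longer boundary path and its minimal subpath of least excess. Sweep the region given by \cref{lem:enumerate}, which does not exceed the optimal height, and delete it. Joining or meeting with the new boundary lengthens no path, so the optimum does not increase. After at most $n$ rounds we have an optimal sweep that flips each face once.

For the application to scheduling, let $k$ jobs with rational costs be partially ordered by the intersection of two linear orders. Put each job in the cell of a $k\times k$ grid given by its two ranks. Orient the grid so that its $s$--$t$ paths are the staircases bounding down-sets of cells. Choose edge weights so that each cell weighs the cost of its job, or $0$ if it is empty. Monotone sweeps then induce exactly the feasible schedules, and path lengths are cumulative costs up to a constant. We conclude:

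\begin{theorem}
\label{thm:directed}
The directed homotopy height of a plane $st$-graph with rational weights can be computed in polynomial time, together with an optimal sweep. In particular, a schedule of minimum maximum cumulative cost under two-dimensional precedence constraints can be computed in polynomial time.
\end{theorem}

\end{document}
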